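\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title[From $L^2$-reducibility to point spectrum]{A short passage from $L^2$-reducibility to dual point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jitomirskaya and Kachkovskiy proved that $L^2$-degree $0$ reducibility of a quasiperiodic Schr\"odinger cocycle, at almost every energy for the density of states, forces the dual operator to have purely point spectrum at almost every phase. We give a half-page proof that needs no gap labelling and no parametrization of eigenvalues or eigenvectors. A second, independent argument makes no use of the rotation number and shows that the degree $0$ assumption can be dropped.
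\end{abstract}

\maketitle

\section{Introduction}

Aubry duality \cite{AA} pairs the quasiperiodic Schr\"odinger operator
\begin{equation}\label{direct}
(H(x)\psi)_n=\psi_{n+1}+\psi_{n-1}+v(x+n\alpha)\psi_n,\qquad x\in\T^d,
\end{equation}
on $l^2(\Z)$ with the long-range operator
\begin{equation}\label{dual}
(\wt H(\theta)\psi)_m=\sum_{m'\in\Z^d}\hat v_{m'}\psi_{m-m'}+2\cos2\pi(\theta+m\cdot\alpha)\psi_m,\qquad \theta\in\T,
\end{equation}
on $l^2(\Z^d)$. A Bloch wave of \eqref{direct} with square integrable amplitude is the same thing as an eigenvector of \eqref{dual}. Absolutely continuous spectrum alone does not guarantee such waves \cite{Last}. Reducibility of the Schr\"odinger cocycle to a constant rotation does, and the problem is to decide whether the resulting eigenvectors span the whole space.

For the almost Mathieu operator, You and Zhou \cite{YZ} obtained a dense set of eigenvalues in this way. Avila, You and Zhou \cite{AYZ} then proved completeness by counting, in large boxes, eigenvectors with a prescribed rate of decay. Jitomirskaya and Kachkovskiy \cite{JK} showed that no decay is needed: an $L^2$ conjugation is enough, provided that it preserves the rotation number. They invert the rotation number with the help of gap labelling, pick an eigenvector for almost every phase, form the spectral projections onto the translated eigenvalues, and average the diagonal of their sum. Theirs is the simplest proof we know of, and it remains the one in use. It was adapted to Jacobi operators in \cite{HJ}, localized in energy in \cite{GY,GK}, and recently applied in \cite{WY}. The rigidity argument of Wang, You and Zhou \cite{WYZ} avoids the rotation number, but takes purely point spectrum as an input.

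In this paper we give a shorter proof of the theorem of \cite{JK} (Theorem \ref{main} below). We assemble the dual spectral measures into one probability measure on the space of phases and energies, and check that it is carried by the translates of the closed curve $\theta=\pm\rho(E)$. This removes gap labelling, the inverse of $\rho$, the choice of eigenvectors and the abstract theorem on covariant families. The only sets to be measured are closed. One step of \cite{JK} is kept, namely the exchange of a sum along an orbit with an integral over the phase, often called mass transport. The gain is that almost nothing else is needed.

We also give a second proof, which uses neither mass transport nor the rotation number. It rests on one inequality involving the Wronskian of a Bloch wave. It is longer than the first proof, but it yields more: the conjugation need not preserve the rotation number, and the resulting condition is necessary as well as sufficient (Theorem \ref{general}). We have not found this statement in the literature.

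\section{Preliminaries: the dual operator and reducibility}

Throughout, $\T=\R/\Z$, $v\colon\T^d\to\R$ is continuous, and $1,\alpha_1,\ldots,\alpha_d$ are rationally independent. Put $e(t)=e^{2\pi it}$, $e_k(x)=e(k\cdot x)$ and $(Tf)(x)=f(x+\alpha)$. In the basis $\{e_k\}_{k\in\Z^d}$ of $L^2(\T^d)$, the operator
$$
L_\theta=e(\theta)T+e(-\theta)T^{-1}+v
$$
has the matrix \eqref{dual}, so we work with $L_\theta$ in place of $\wt H(\theta)$. It is norm continuous in $\theta$ and, with $e_k$ acting by multiplication,
\begin{equation}\label{cov}
e_k^{-1}L_\theta\, e_k=L_{\theta+k\cdot\alpha}.
\end{equation}
Let $\mu_\theta$ be the spectral measure of $L_\theta$ for the vector $e_0$. By \eqref{cov}, its spectral measure for $e_k$ is $\mu_{\theta+k\cdot\alpha}$.

The {\it density of states measure} $N$ is the average over $x$ of the spectral measures of $H(x)$ for the vector $\delta_0$. Let $\rho(E)$ be the fibered rotation number of the Schr\"odinger cocycle
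$$
S_{v,E}(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}.
$$
All we need to know about it is the classical fact \cite{JM,DelSou} that $\rho$ is a continuous nonincreasing map of $\R$ onto $[0,1/2]$, with
\begin{equation}\label{ids}
N((-\infty,E])=1-2\rho(E).
\end{equation}

Consider the equation
\begin{equation}\label{red}
B(x+\alpha)S_{v,E}(x)B(x)^{-1}=A_\star\quad\text{for a.e. }x,
\end{equation}
where $A_\star$ is constant and $B$ is a complex matrix function with entries in $L^2(\T^d)$ and $|\det B|=1$. Following \cite{JK}, the cocycle is called {\it $L^2$-degree $0$ reducible} if \eqref{red} can be solved with $A_\star=\mathrm{diag}\,(e(\rho(E)),e(-\rho(E)))$.

Suppose that \eqref{red} holds and $A_\star a=e(\eta)a$ with $a\ne0$, $\eta\in\T$. The components $f,g$ of $B^{-1}a$ lie in $L^2$, are not both zero, and satisfy $(E-v)f-g=e(\eta)Tf$ and $f=e(\eta)Tg$. Hence $f\neq0$ and $L_\eta f=Ef$. In particular,
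\begin{equation}\label{eig}
\begin{gathered}
\text{if $S_{v,E}$ is $L^2$-degree $0$ reducible,}\\
\text{then $E$ is an eigenvalue of both $L_{\rho(E)}$ and $L_{-\rho(E)}$.}
\end{gathered}
\end{equation}

\section{Point spectrum from reducibility}

The main theorem is \cite[Theorem 3.1]{JK}.

\begin{theorem}\label{main}
If $S_{v,E}$ is $L^2$-degree $0$ reducible for $N$-almost every $E$, then $\wt H(\theta)$ has purely point spectrum for almost every $\theta\in\T$.
\end{theorem}

To state the extension, let $\cE$ be the set of energies that are eigenvalues of $\wt H(\eta)$ for at least one $\eta\in\T$. It is a Borel set by Proposition \ref{lipschitz}.

\begin{theorem}\label{general}
For almost every $\theta$, the continuous parts of the spectral measures of $\wt H(\theta)$ give zero weight to $\cE$. Moreover, $\wt H(\theta)$ has purely point spectrum for almost every $\theta$ if and only if $N(\cE)=1$.
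\end{theorem}

Together with the computation preceding \eqref{eig}, this gives the following.

\begin{cor}
The conclusion of Theorem \ref{main} holds if, for $N$-almost every $E$, equation \eqref{red} can be solved with $A_\star$ a rotation by any angle.
\end{cor}

Theorem \ref{main} is proved in full in Section \ref{short}. Section \ref{second} is independent of it and proves Theorem \ref{general}.

\section{Proof of Theorem \ref{main}}\label{short}

Since $\mu_\theta$ is weakly continuous in $\theta$, the formula $dm=d\mu_\theta(E)\,d\theta$ defines a Borel probability measure on $\T\times\R$. Consider the closed sets
$$
\Gamma(\theta)=\{E\colon \pm\rho(E)=\theta\bmod 1\},\qquad
\Gamma_k=\{(\theta,E)\colon E\in\Gamma(\theta-k\cdot\alpha)\},
$$
where either sign is allowed and $k\in\Z^d$.

By \eqref{ids}, $\rho$ maps each interval $I$ onto an interval of length $N(I)/2$, so it maps $N$-null sets to Lebesgue null sets. Since $\rho$ is onto $[0,1/2]$, the hypothesis and \eqref{eig} show that $\Gamma(\theta)$ contains an eigenvalue of $L_\theta$ for almost every $\theta\in\T$. Shifting $\theta$ by $k\cdot\alpha$ in the integral defining $m(\Gamma_k)$, and computing a trace in the basis $\{e_k\}$, we get
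\begin{equation}\label{count}
\sum_k m(\Gamma_k)=\int_\T\sum_k\mu_{\theta+k\cdot\alpha}(\Gamma(\theta))\,d\theta
=\int_\T\tr\one_{\Gamma(\theta)}(L_\theta)\,d\theta\ \ge\ 1.
\end{equation}

For $k\neq l$, the sets $\Gamma_k$ and $\Gamma_l$ meet only where $2\theta=(k+l)\cdot\alpha \bmod 1$, so $m(\Gamma_k\cap\Gamma_l)=0$. Hence $m(\bigcup_k\Gamma_k)=1$. In other words, for almost every $\theta$, the measure $\mu_\theta$ is carried by $\bigcup_k\Gamma(\theta-k\cdot\alpha)$. This set is countable for all but countably many $\theta$, because the monotone function $\rho$ takes only countably many values more than once. So, for almost every $\theta$, all the measures $\mu_{\theta+k\cdot\alpha}$ are atomic. They are the spectral measures of $L_\theta$ for the basis $\{e_k\}$, and the theorem follows. \qed

\begin{remark}
We have shown that \eqref{count} is an equality, so the trace in it equals $1$ almost everywhere. This recovers the additional information given in \cite{JK}: for almost every $\theta$ the eigenvalues of $\wt H(\theta)$ are simple, and they are the points of the sets $\Gamma(\theta+k\cdot\alpha)$, $k\in\Z^d$.
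\end{remark}

\section{Bloch waves with arbitrary quasimomentum}\label{second}

Let $P_\theta$ be the projection onto the continuous subspace of $L_\theta$. It is weakly measurable in $\theta$, since Wiener's theorem gives
$$
\|(I-P_\theta)u\|^2=\sum_k\lim_{R\to\infty}\frac1R\int_0^R|(e^{itL_\theta}u,e_k)|^2\,dt.
$$
Define the averaged continuous spectral measure
$$
\nu(\Delta)=\int_\T(\one_\Delta(L_\theta)P_\theta e_0,e_0)\,d\theta.
$$
It has no atoms. Our aim is to show that $\nu(\cE)=0$. We begin with a standard fact; compare \cite{Puig} and \cite[Remark 5.1]{JK}.

\begin{prop}\label{wronskian}
Let $L_\eta f=Ef$, $f\ne0$. Then $w=\im\big(e(\eta)\,(Tf)\,\bar f\,\big)$ is almost everywhere constant, and $w\ne0$ unless $2\eta\in\Z^d\cdot\alpha+\Z$.
\end{prop}

\begin{proof}
The column $F=(f,\ e(-\eta)T^{-1}f)^{\top}$ satisfies $S_{v,E}F=e(\eta)TF$. Since $S_{v,E}$ is real with determinant $1$, both the function $\det(F,\bar F)=2i\,T^{-1}w$ and the set $\{F=0\}$ are invariant under $x\mapsto x+\alpha$. By ergodicity, $w$ is constant and $F\neq0$ almost everywhere. If $w=0$, then $\bar F=\varphi F$ with $|\varphi|=1$. Applying $S_{v,E}$ gives $T\varphi=e(2\eta)\varphi$, and the eigenvalues of $T$ are the numbers $e(k\cdot\alpha)$.
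\end{proof}

The next inequality compares $\nu$ near $E$ with $P_\theta f$ for $\theta$ near $\eta$. It is in the spirit of the relation between Wronskians and the derivative of the density of states in Kotani theory \cite{Kot,DS}, but uses no result of that theory.

\begin{prop}\label{key}
Let $L_\eta f=Ef$, $\|f\|=1$, and let $w$ be as above. For every $\varepsilon>0$,
\begin{equation}\label{ineq}
|w|\int_\R\frac{d\nu(t)}{\max(|t-E|,\varepsilon)}\ \le\ 2\int_{-1/2}^{1/2}\frac{\|P_{\eta+s}f\|}{\max(|s|,\varepsilon)}\,ds.
\end{equation}
\end{prop}

\begin{proof}
Put $g(t)=1/\max(|t-E|,\varepsilon)$ and $Q_\theta=g(L_\theta)P_\theta$. Each of the bounded families $A_\theta=Q_\theta$ and $A_\theta=e(-\theta)Q_\theta T^{-1}$ satisfies
$$
e_k^{-1}A_\theta\, e_k=A_{\theta+k\cdot\alpha},\qquad \overline{A_\theta u}=A_{-\theta}\bar u,
$$
because $L_\theta$ and $e(-\theta)T^{-1}$ do. So $\int_\T A_\theta\,d\theta$ commutes with every $e_k$ and with complex conjugation, and is therefore multiplication by a bounded real function. Call these two functions $q$ and $p$, respectively. Note that $\int q\,dx=\int g\,d\nu$.

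Let $h_\theta=e(\eta)Tf-e(-\theta)T^{-1}f$. Then
\begin{equation}\label{identity}
\im\int_\T(Q_\theta h_\theta,f)\,d\theta=\im\int_{\T^d}\big(q\,e(\eta)(Tf)\bar f-p|f|^2\big)\,dx=w\int_\R g\,d\nu.
\end{equation}
Now write $\theta=\eta+s$ with $|s|\le1/2$. We have $\|h_\theta\|\le2$ and
$$
(e(s)-1)h_\theta=(L_\theta-L_\eta)f=(L_\theta-E)f.
$$
Since $g\le1/\varepsilon$, $|(t-E)g(t)|\le1$ and $|e(s)-1|\ge4|s|$, it follows that $\|g(L_\theta)h_\theta\|\le2/\max(|s|,\varepsilon)$. It remains to insert the bound $|(Q_\theta h_\theta,f)|\le\|g(L_\theta)h_\theta\|\,\|P_\theta f\|$ into \eqref{identity}.
\end{proof}

Exceptional phases are handled by the usual Hellmann--Feynman identity. Fix a sequence $\{u_j\}$ dense in the unit sphere of $L^2(\T^d)$.

\begin{prop}\label{lipschitz}
The set $\cE$ is $\sigma$-compact. If $Z\subset\T$ is Lebesgue null, then the eigenvalues of all the operators $L_\eta$, $\eta\in Z$, form a Lebesgue null set.
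\end{prop}

\begin{proof}
Let $X_j$ be the set of pairs $(\eta,E)$ such that $L_\eta f=Ef$ for some $f$ with $\|f-u_j\|\le1/4$. It is compact, because this ball is weakly compact. For two such pairs, with eigenvectors $f,f'$, we have $|(f,f')|\ge7/16$ and
$$
(E-E')(f,f')=((L_\eta-L_{\eta'})f,f').
$$
Hence $|E-E'|\le C\dist(\eta,\eta')$, and $X_j$ is the graph of a Lipschitz function on a subset of $\T$. Both claims follow, since the $X_j$ exhaust all pairs $(\eta,E)$ with $E$ an eigenvalue of $L_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For a finite measure $\sigma$ on $\R$, write
$$
D\sigma(a)=\lim_{r\to0}\frac{\sigma([a-r,a+r])}{2r}\in[0,\infty].
$$
Whenever this limit exists, we have, as $\varepsilon\to0$,
\begin{equation}\label{log}
\frac1{2\log(1/\varepsilon)}\int\frac{d\sigma(t)}{\max(|t-a|,\varepsilon)}
=\frac1{2\log(1/\varepsilon)}\int_\varepsilon^\infty\frac{\sigma([a-r,a+r])}{r^2}\,dr\to D\sigma(a).
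\end{equation}
Recall from \cite[Theorems 7.14 and 7.15]{Rudin} that $D\nu=\infty$ almost everywhere with respect to the singular part $\nu_{\rm s}$, and that $D\nu$ is Lebesgue almost everywhere the density of the absolutely continuous part $\nu_{\rm ac}$.

The phases with $2\eta\in\Z^d\cdot\alpha+\Z$ contribute countably many points to $\cE$. We discard these points, as $\nu$ has no atoms. For each remaining $E\in\cE$, choose $\eta$ and a unit vector $f$ with $L_\eta f=Ef$. Then $w\neq0$ by Proposition \ref{wronskian}. If $D\nu(E)$ exists, then \eqref{ineq}, \eqref{log} and $\|P_\theta f\|\le1$ give $|w|D\nu(E)\le2$. Thus $D\nu(E)\neq\infty$, and so $\nu_{\rm s}(\cE)=0$.

Outside a null set $Z\subset\T$, every $\eta$ is a Lebesgue point of all the functions $\theta\mapsto\|P_\theta u_j\|$. By density, it is then a Lebesgue point of $\theta\mapsto\|P_\theta u\|$ for every unit vector $u$. If the chosen $\eta$ is not in $Z$ and $D\nu(E)$ exists, applying \eqref{log} to both sides of \eqref{ineq} gives
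$$
|w|D\nu(E)\le2\|P_\eta f\|=0,
$$
because $f$ is an eigenvector of $L_\eta$. By Proposition \ref{lipschitz}, this applies to Lebesgue almost every $E\in\cE$. So $\nu_{\rm ac}(\cE)=0$ as well.

Thus, for almost every $\theta$, the continuous parts of all the measures $\mu_{\theta+k\cdot\alpha}$ vanish on $\cE$, which is the first claim. For the second we use the well-known identity $N=\int_\T\mu_\theta\,d\theta$ (see \cite{GJLS}). It follows by comparing moments, since the $\theta$-average of $L_\theta^n$ is multiplication by $(H(x)^n\delta_0,\delta_0)$. If $N(\cE)=1$, then $\nu\le N$ and $\nu(\cE)=0$ force $\nu=0$, so the spectrum is purely point for almost every $\theta$. Conversely, if $\mu_\theta$ is atomic for almost every $\theta$, then $\mu_\theta(\cE)=1$ for these $\theta$, and $N(\cE)=1$.
\end{proof}

\begin{remark}
By \eqref{eig}, the hypothesis of Theorem \ref{main} implies $N(\cE)=1$. This section therefore reproves Theorem \ref{main} without using any property of the rotation number, not even \eqref{ids}.
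\end{remark}

\begin{thebibliography}{99}
\bibitem{AA} Aubry~S., Andr\'e~G., {\it Analyticity breaking and Anderson localization in incommensurate lattices}, Ann. Israel Phys. Soc. 3 (1980), 133--164.
\bibitem{AYZ} Avila~A., You~J., Zhou~Q., {\it Sharp phase transitions for the almost Mathieu operator}, Duke Math. J. 166 (2017), 2697--2718.
\bibitem{DS} Deift~P., Simon~B., {\it Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension}, Comm. Math. Phys. 90 (1983), 389--411.
\bibitem{DelSou} Delyon~F., Souillard~B., {\it The rotation number for finite difference operators and its properties}, Comm. Math. Phys. 89 (1983), 415--426.
\bibitem{GK} Ge~L., Kachkovskiy~I., {\it Ballistic transport for one-dimensional quasiperiodic Schr\"odinger operators}, arXiv:2009.02896.
\bibitem{GY} Ge~L., You~J., {\it Arithmetic version of Anderson localization via reducibility}, arXiv:2003.13946.
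\bibitem{GJLS} Gordon~A., Jitomirskaya~S., Last~Y., Simon~B., {\it Duality and singular continuous spectrum in the almost Mathieu equation}, Acta Math. 178 (1997), 169--183.
\bibitem{HJ} Han~R., Jitomirskaya~S., {\it Full measure reducibility and localization for quasiperiodic Jacobi operators: a topological criterion}, arXiv:1608.01032.
\bibitem{JK} Jitomirskaya~S., Kachkovskiy~I., {\it $L^2$-reducibility and localization for quasiperiodic operators}, Math. Res. Lett. 23 (2016), 431--444; arXiv:1505.07149.
\bibitem{JM} Johnson~R., Moser~J., {\it The rotation number for almost periodic potentials}, Comm. Math. Phys. 84 (1982), 403--438.
\bibitem{Kot} Kotani~S., {\it Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 225--247.
\bibitem{Last} Last~Y., {\it A relation between a.c. spectrum of ergodic Jacobi matrices and the spectra of periodic approximants}, Comm. Math. Phys. 151 (1993), 183--192.
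\bibitem{Puig} Puig~J., {\it A nonperturbative Eliasson's reducibility theorem}, Nonlinearity 19 (2006), 355--376.
\bibitem{Rudin} Rudin~W., {\it Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.
\bibitem{WY} Wang~X., You~J., {\it Admissible Fourier lengths, KAM reducibility, and spectral applications}, arXiv:2609.11025.
\bibitem{WYZ} Wang~Z., You~J., Zhou~Q., {\it Anderson localization of long-range quasi-periodic operators via dynamical rigidity}, arXiv:2603.10649.
\bibitem{YZ} You~J., Zhou~Q., {\it Embedding of analytic quasi-periodic cocycles into analytic quasi-periodic linear systems and its applications}, Comm. Math. Phys. 323 (2013), 975--1005.
\end{thebibliography}

\end{document}
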